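\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ct}{\tilde{C}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\one}{\underline{\mathbf{1}}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\reg}{\mathrm{reg}}
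\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mtr}{trace}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title{An Euler homotopy for the elliptic trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gui and Li constructed a trace map from the chiral chain complex of the free
$\beta\gamma-bc$ system on an elliptic curve to the BV algebra of zero modes.
They proved that it is a quasi-isomorphism by means of the Beilinson--Drinfeld
theorem on the chiral homology of enveloping algebras. We give a direct proof.
It rests on one explicit homotopy, which lifts Euler's identity for homogeneous
polynomials to chiral chains. We also recover the extension to Lie algebra
cochains and the formal Witten genus, without regularizing any integral.
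\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebraic index theorem of Fedosov and Nest--Tsygan \cite{Fe,NT} computes
the trace of the unit in a deformation quantization. Its local model is a
quasi-isomorphism from the Hochschild complex of the Weyl algebra to a
Batalin--Vilkovisky (BV) algebra of differential forms. Gui and Li \cite{GL}
found a two-dimensional counterpart, in which the Weyl algebra becomes the
$\beta\gamma-bc$ system, Hochschild chains become the chiral chains of Beilinson
and Drinfeld \cite{BD}, and the $\widehat A$-genus becomes the Witten genus.
This paper gives a short and elementary proof of their theorem.

\subsection{The elliptic trace map}
Let $X$ be an elliptic curve and $\LL$ a finite-dimensional $\Z$-graded vector
space with a symplectic form of degree $0$. Write $V$ for the associated
$\beta\gamma-bc$ vertex algebra, $\Ct(V)$ for its chiral chain complex on $X$,
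and $(O,\Delta)$ for the BV algebra generated by $\LL\oplus\LL[1]$. In the
following statement scalars are extended to $\kk=\C((\hbar))$.

\begin{thm}[Gui--Li]\label{thm:intro}\leavevmode
\begin{enumerate}
\item Wick contraction with the Szeg\H{o} kernel defines a chain map
\[
\Tr:(\Ct(V),d)\longrightarrow (O_\kk,-\hbar\Delta),
\]
and this map is a quasi-isomorphism.
\item For every Lie algebra $\mathfrak g$ of inner derivations of $V$, the map
$\Tr$ extends to a cocycle
$\Tr_{\mathfrak g}\in C_\Lie(\mathfrak g,\mathrm{Hom}_\kk(\Ct(V),O_\kk))$.
\item Let $V$ be the $\beta\gamma$ system of rank $N$, acted on by the extension
$\widetilde W_N$ of the Lie algebra $W_N$ of formal vector fields, and let $\one$
be the unit chain. There is a $1$-cochain $\theta$ such that
$e^{-\theta/\hbar}\,\Tr_{\widetilde W_N}(\one)$ comes from a cocycle in
$C_\Lie(W_N,\mathrm{GL}_N;\Omega)$, where $\Omega$ denotes formal differential
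forms. Its class in $H_\Lie(\widetilde W_N,\mathrm{GL}_N;\Omega)$ is the formal
Witten genus.
\end{enumerate}
\end{thm}

Part (1) is proved in Theorem \ref{thm:main}, which contains all of the Main
Theorem of \cite[\S3.4]{GL} and holds already over $\C[\hbar]$. Parts (2) and (3)
are Theorems \ref{thm:lie} and \ref{thm:witten}. Remark \ref{rem:corrections}
records two corrections to the printed form of (3).

\subsection{The idea of the proof}
Filtering by polynomial degree reduces the quasi-isomorphism to the case
$\hbar=0$. There we consider the operator $K$ which removes one field from a
chiral chain and puts it back at a new point, with the Szeg\H{o} kernel as
coefficient. By Cauchy's formula, the residues at the new point return each field
to its place, so their sum is the operator $\NN$ that counts fields. Applying
$\dbar$ to the kernel gives a constant form, and this inserts a zero mode. The
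result is an identity of the shape
\[
\boxed{\,dK+Kd=\NN-\sum_b x_b\,\delta_b\,}
\]
where $x_b$ inserts the zero mode $b$ and $\delta_b$ is a chain map that removes
a field. Hence chiral homology is generated from the unit by zero modes. The
trace reads these zero modes back, so it is an isomorphism.

\subsection{Relation to earlier work}
In \cite{GL} the quasi-isomorphism is deduced from the computation of the chiral
homology of twisted enveloping algebras \cite[\S4.8]{BD}. This shows that both
sides are one-dimensional, after which a cycle is constructed and its trace is
evaluated. Gui \cite{Gui} extends the theorem to all curves using chiral
envelopes, and describes the trace as a deformation of the chiral
Hochschild--Kostant--Rosenberg isomorphism \cite[4.6.2]{BD}. Zuevsky \cite{Zu}
treats the odd case using the PBW filtration. The reduction to $\hbar=0$ is thus
a known idea.

Our contribution is the homotopy $K$, which we have not seen used for this
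purpose. It replaces the results of \cite[\S4.6, \S4.8]{BD}, and with them
Lie$^*$ algebras and chiral envelopes, by a residue computation. The only chiral
homology group we quote is that of the unit algebra, which is needed to define
the trace. We also replace the operator identities and the
Baker--Campbell--Hausdorff computation of \cite[\S3.3, \S5.2]{GL} by Taylor's
formula on pairs of generators. Regularized integrals \cite{LZ1} are not used.

Several ingredients are borrowed. The map $\Tr$ and its Lie algebra extension are
those of \cite{GL}. The resolution $P$ and the comparison of complexes come from
\cite[4.2.12]{BD}; we reprove what we need. The quotient complex $\Cb$ is a
Dolbeault version of the one studied by van Ekeren and Heluani \cite{EH}. Moving
a field with an elliptic kernel is the mechanism behind Ward identities and Zhu's
recursion \cite{Zhu}. The reduction of the Witten genus to wheels is due to
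Costello \cite{Co}; see also \cite{GGW}. We evaluate the wheels by residues of
the Kronecker function \cite{BL}, in the manner of \cite{LZ2,Zhou}.

\subsection{Outline of the paper}
Section \ref{sec:chains} writes chiral chains in the flat coordinate.
Section \ref{sec:trace} proves the main theorem, and Section \ref{sec:appl}
derives the two applications. The Appendix proves two auxiliary lemmas.

\subsection{Conventions}
\begin{itemize}
\item $X=\C/(\Z+\tau\Z)$, $\kappa=\pi/\mathrm{Im}\,\tau$, and $\vartheta$ is the
odd Jacobi theta function. The Szeg\H{o} kernel is the odd doubly periodic
function
\[
E(z)=\vartheta'(z)/\vartheta(z)+\kappa(z-\bar z).
\]
The difference $E_\reg=E-1/z$ is smooth near $0$, and $\dbar E=-\kappa\,d\bar z$.
Derivatives are taken away from the poles, and $E^{(k)}=\partial_z^kE$.
\item Differentials have degree $1$. We give $dz$ degree $-1$ and $d\bar z$
degree $1$. Signs and commutators follow the Koszul rule.
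\item Our symplectic form $(-,-)$ is $\ii/\pi$ times that of \cite{GL}. We give
the chiral differential the coefficient $1$, as in \cite[\S4.1]{GL}. One passes
from the coefficient $2\pi\ii$ to ours by multiplying $n$-point chains by
$(2\pi\ii)^n$.
\item Index sets are finite and nonempty. The symbol $\res$ extracts the
coefficient of $t^{-1}$.
\end{itemize}

\section{Chiral chains on an elliptic curve}\label{sec:chains}

\subsection{The chiral chain complex}
We spell out the complex
$\Ct(A)=\tilde C^{\mathrm{ch}}(X,A\otimes\omega_X)_{\mathcal Q}$ of
\cite[\S4.2]{BD} and \cite[\S2.2]{GL}. Here $A$ is a graded vertex algebra with
translation operator $T$. It may carry a differential $d_A$, and it need not have
a vacuum. For example, a commutative algebra with a derivation $T$ is a vertex
algebra with $Y(u,t)v=(e^{tT}u)v$.

Let $F_I$ be the algebra of smooth $(0,\bullet)$-forms on $X^I$ with holomorphic
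poles along the diagonals. Put
\[
M_I(A)=\Big(\prod_{i\in I}dz_i\Big)F_I\otimes A^{\otimes I},
\qquad \nabla_i=\partial_{z_i}+T_i .
\]
We write $v_i$ for $v\in A$ placed at the point $i$. The ring
$\DD_I=\C[\partial_i:i\in I]$ acts on $M_I(A)$ by $\partial_i\mapsto-\nabla_i$.
A surjection $I\twoheadrightarrow J$ gives a map $\DD_J\to\DD_I$ by summing over
fibres.

For $i\ne j$, set $I'=I\setminus\{i\}$ and $t=z_i-z_j$. The \emph{expansion}
\[
\Ex_{ij}:F_I\otimes A^{\otimes I}\longrightarrow
\big(F_{I'}\otimes A^{\otimes I'}\big)((t))
\]
makes the substitutions
\[
u_i\otimes v_j\mapsto (Y(u,t)v)_j,\qquad d\bar z_i\mapsto d\bar z_j,\qquad
t^{-k}f\mapsto\sum_{r\ge0}\frac{t^{r-k}}{r!}\,\partial_{z_i}^rf\big|_{z_i=z_j},
\]
where the function $f$ has no pole along $z_i=z_j$. The chiral operation is
\[
dz_i\,m\longmapsto\res\big(\Ex_{ij}(m)\otimes e^{t\partial_i}\big)
\in M_{I'}(A)\otimes_{\DD_{I'}}\DD_I .
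\]

The de Rham complex $\DR_I$ of a $\DD_I$-module is the Koszul complex of the
$\partial_i$, placed in degrees $\le0$. Set
\[
\mathsf C_I=\bigoplus_{J}\DR_I\big(M_J(A)\otimes_{\DD_J}\DD_I\big),
\qquad
\boxed{\Ct(A)=\bigoplus_{I_0\twoheadleftarrow\cdots\twoheadleftarrow I_k}
(\mathsf C_{I_0})_{\mathrm{Aut}}[k].}
\]
The first sum is over the quotient sets $J$ of $I$. The second is the homotopy
colimit: it runs over isomorphism classes of strings of non-bijective
surjections, with coinvariants for the automorphisms of the string. The
differential is
\[
d=d_{\mathrm{Norm}}+d_{\DR}+\dbar+d_A+d_{\mathrm{ch}} .
\]
Here $d_{\mathrm{Norm}}$ is the alternating sum of the maps omitting one $I_r$,
and $d_{\mathrm{ch}}$ is the sum of the chiral operations over unordered pairs
in $J$.

\subsection{Chains modulo total derivatives}
Taking the cokernel of $d_{\DR}$ in Koszul degree $0$, and then that of
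$d_{\mathrm{Norm}}$ at $k=0$, gives a quotient complex of $\Ct(A)$:
\[
\boxed{\Cb(A)=\bigoplus_{n\ge1}\Big(M_n(A)\Big/\sum_i\nabla_iM_n(A)\Big)_{S_n},
\qquad d=\dbar+d_A+\sum_{i<j}\Res_{ij}.}
\]
Here $\Res_{ij}(dz_i\,m)=\res\Ex_{ij}(m)$. Morphisms and derivations of vertex
algebras act compatibly on $\Ct$ and $\Cb$.

\begin{lem}\label{lem:compare}\leavevmode
\begin{enumerate}
\item The functor $\Ct$ preserves quasi-isomorphisms.
\item If $A$ is torsion-free over $\C[T]$, then $\Ct(A)\to\Cb(A)$ is a
quasi-isomorphism.
\end{enumerate}
\end{lem}

The proof is formal and is given in Section \ref{app:compare}.

\subsection{The trace on the unit algebra}
Put $\one=-\kappa\,dz\,d\bar z\in M_1(\C)$. By \cite[Proposition 4.3.3]{BD}, the
homology of $\Ct(\C)$ is one-dimensional, lies in degree $0$, and is spanned by
the class of $\one$. As in \cite{GL}, the trace
\[
\tr:\Ct(\C)\longrightarrow\C,\qquad \tr(\one)=1,
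\]
is defined as the projection to this homology.

The trace sees only terms that contain every $d\bar z_i$. Both $\dbar$ and
$d_{\mathrm{ch}}$ vanish on such terms. So the relations defining $\Cb(\C)$ in
degree $0$ are $d$-boundaries, and $\tr$ factors through $\Cb(\C)$. For a
function $f\in F_I$ write $\langle f\rangle_I=\tr(f\prod_{i\in I}\one_i)$.

\begin{lem}\label{lem:stokes}
For a function $g\in F_{I\sqcup\{0\}}$ we have
\[
\big\langle-\kappa^{-1}\partial_{\bar z_0}g\big\rangle_{I\sqcup\{0\}}
=\sum_{j\in I}\big\langle\res\Ex_{0j}g\big\rangle_I .
\]
In particular $\langle f\rangle_{I\sqcup\{0\}}=\langle f\rangle_I$ for
$f\in F_I$. We may therefore drop the subscript, and $\langle1\rangle=1$.
\end{lem}

\begin{proof}
Expand $\tr\,d\big(dz_0\,g\prod_{i\in I}\one_i\big)=0$. For the second claim take
$g=E(z_0-z_j)f$.
\end{proof}

\section{Quantum master equation and the Euler homotopy}\label{sec:trace}

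\subsection{Free fields and zero modes}
Let $B$ be the free graded commutative algebra on the symbols $a^{(k)}=T^ka$,
linear in $a\in\LL$, with $k\ge0$. It is a commutative vertex algebra. The
$F_I$-algebra $F_I\otimes B^{\otimes I}$ is freely generated by the $a_i^{(k)}$.
The expansion for $B$ is an algebra homomorphism, which we denote by
$\varepsilon_{ij}$. It satisfies
\begin{equation}\label{eq:taylor}
\varepsilon_{ij}\big(a_i^{(k)}\big)=\sum_{r\ge0}\frac{t^r}{r!}\,a_j^{(k+r)}
\end{equation}
and fixes the generators at the other points.

A graded symmetric bilinear form $g$ on the generators of a free commutative
algebra defines a \emph{contraction} $\partial_g$. This is the operator of pure
order two, with constant coefficients, such that $\partial_g(xy)=g(x,y)$ for
generators $x,y$. Contractions are additive in $g$, commute with each other, and
are natural under linear substitutions of the generators.

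The $\beta\gamma-bc$ system is the vertex algebra $V=B[\hbar]$ over $\C[\hbar]$
with $a(z)b(w)\sim\hbar(a,b)/(z-w)$. Its tensor powers are taken over
$\C[\hbar]$. Wick's theorem \cite[\S3.3]{Kac} says that its expansion is
\begin{equation}\label{eq:wick}
\Ex_{ij}=\varepsilon_{ij}\circ e^{\hbar\partial_s},\qquad
s\big(a_i^{(k)},b_j^{(l)}\big)=(-1)^l(a,b)\,\partial_t^{k+l}(t^{-1}),
\end{equation}
where $s$ pairs only the point $i$ with the point $j$.

The algebra of zero modes is $O=\Sym(\LL\oplus\LL[1])$. We write $a^\dagger$ for
the copy of $a$ in $\LL[1]$. The BV operator is the contraction with
\[
\Delta(a^\dagger b)=\kappa\,(a,b),\qquad
\Delta(ab)=\Delta(a^\dagger b^\dagger)=0 .
\]

\begin{defn}
Let $\phi:F_I\otimes B^{\otimes I}\to F_I\otimes O$ be the $F_I$-algebra map with
\[
\phi(a_i)=a+d\bar z_i\,a^\dagger,\qquad \phi\big(a_i^{(k)}\big)=0\quad(k>0).
\]
Define a bilinear form, graded symmetric because $E$ is odd, by
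\[
g_I\big(a_i^{(k)},b_j^{(l)}\big)=(-1)^l(a,b)\cdot
\begin{cases}E^{(k+l)}(z_i-z_j),& i\ne j,\\[2pt]
E_\reg^{(k+l)}(0),& i=j.\end{cases}
\]
The \emph{correlation map} is
\[
\boxed{\W=\phi\circ e^{\hbar\partial_{g_I}}:
F_I\otimes V^{\otimes I}\longrightarrow F_I\otimes O[\hbar].}
\]
\end{defn}

\begin{rem}
This is the map of \cite[\S3.2]{GL}, up to sign conventions for the generators.
There $\partial_{g_I}$ is written $\mathfrak P+\mathfrak Q$, and $\phi$ is written
$\mathbf p_{\mathrm{BV}}\circ\mathbf{Mult}\circ e^D$.
\end{rem}

\subsection{Contractions and the chiral differential}

\begin{lem}\label{lem:W}
We have
\[
\W\,\nabla_i=\partial_{z_i}\W,\qquad
\W\,\dbar=(\dbar-\hbar\Delta)\,\W,\qquad
\W\Ex_{ij}=\Ex_{ij}\W .
\]
\end{lem}

\begin{proof}
Each identity reduces to a statement about two generators $x,y$.

First, $\partial_{z_i}g_I(x,y)=g_I(T_ix,y)+g_I(x,T_iy)$, so $\nabla_i$ commutes
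with $\partial_{g_I}$. Since $\phi\nabla_i=\partial_{z_i}\phi$, the first
identity follows.

Second,
\[
\Delta\big(\phi(a_i)\phi(b_j)\big)=-\kappa\,(a,b)(d\bar z_i-d\bar z_j)
=\dbar\,g_I(a_i,b_j).
\]
The two outer expressions vanish when either generator is differentiated. Hence
$\Delta\phi=\phi\,\partial_{\dbar g_I}$. The second identity follows, because
$\phi$ commutes with $\dbar$ and
$[\dbar,e^{\hbar\partial_{g_I}}]=\hbar\,\partial_{\dbar g_I}e^{\hbar\partial_{g_I}}$.

Third, expand all coefficients in $t$ and put $\varepsilon=\varepsilon_{ij}$. Then
$\phi\,\varepsilon=\Ex_{ij}\phi$, and
\[
g_I(x,y)=s(x,y)+g_{I'}(\varepsilon x,\varepsilon y).
\]
This is trivial unless one generator, say $x$, lies at $i$. In that case
\eqref{eq:taylor} turns it into Taylor's formula for a derivative of
\[
t^{-1}+E_\reg(t),\qquad E_\reg(t-t),\qquad\text{or}\qquad E(z_j+t-z_l),
\]
according as $y$ lies at $j$, at $i$, or at a third point $l$. Now
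\eqref{eq:wick} gives
\[
\W\Ex_{ij}=\phi\,e^{\hbar\partial_{g_{I'}}}\,\varepsilon\,e^{\hbar\partial_s}
=\phi\,\varepsilon\,e^{\hbar\partial_{g_I}}=\Ex_{ij}\W. \qedhere
\]
\end{proof}

The map $\W$ also commutes with relabelling the points. By the first identity it
therefore extends to $\Ct(V)$ and commutes with $d_{\DR}$ and
$d_{\mathrm{Norm}}$. By the third it commutes with $d_{\mathrm{ch}}$. By the
second we obtain chain maps
\begin{equation}\label{eq:maps}
\begin{aligned}
\W&:(\Ct(V),d)\longrightarrow\big(\Ct(\C)\otimes O[\hbar],\,d-\hbar\Delta\big),\\
\Tr=\tr\circ\W&:(\Ct(V),d)\longrightarrow\big(O[\hbar],-\hbar\Delta\big).
\end{aligned}
\end{equation}
The chain map property of $\Tr$ is the quantum master equation. Note that $\Tr$
factors through $\Cb(V)$. Setting $\hbar=0$ gives a chain map
$\Tr_0=\tr\circ\phi:\Ct(B)\to(O,0)$, which factors through $\Cb(B)$.

\subsection{The Euler homotopy}
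We would like to compute in $\Cb(B)$, but Lemma \ref{lem:compare}(2) does not
apply, because $T$ kills the vacuum. So we first resolve the vacuum.

Let $P^0\subset\C[p,Tp,T^2p,\dots]$ be the ideal of polynomials without constant
term. Let $\mathrm{ev}:P^0\to\C$ be evaluation at $p=1$, $T^kp=0$ for $k>0$. The
complex $P=[\ker\mathrm{ev}\hookrightarrow P^0]$, in degrees $-1$ and $0$, is a
commutative dg algebra without unit, and $\mathrm{ev}:P\to\C$ is a
quasi-isomorphism.

The algebra $R=B\otimes P$ is torsion-free over $\C[T]$. Indeed, if $T^kp$ is the
highest derivative of $p$ in $f\ne0$, then $T^{k+r}p$ is the highest one in
$T^rf$. Lemma \ref{lem:compare} now gives quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
\Ct(B)\xleftarrow{\ \sim\ }\Ct(R)\xrightarrow{\ \sim\ }\Cb(R).
\end{equation}
They preserve the polynomial degree in the generators of $B$.

We define four kinds of operators on $\Cb(R)$. Below, $a$ runs over a homogeneous
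basis of $\LL$, the chain $m$ lies in $M_I(R)$, and $0$ labels a new point.

\begin{itemize}
\item \emph{Counting fields.} Let $\NN$ be induced by the $P$-linear derivation
$a^{(k)}\mapsto T^k(pa)$ of $R$. It commutes with $T$ and $d_R$, and it lifts the
degree derivation of $B$. By \eqref{eq:zigzag}, $\NN$ acts as $n$ on homology of
polynomial degree $n$.
\item \emph{Inserting a zero mode.} Put
\[
x_a\,m=-\kappa\,dz_0\,d\bar z_0\,(pa)_0\,m,\qquad
x_{a^\dagger}\,m=-\kappa\,dz_0\,(pa)_0\,m .
\]
These operators commute with each other. They commute with $d$ because $R$ is
commutative, so that no pole involves the new point.
\item \emph{Removing a field.} Put
\[
\delta_a=\sum_{i\in I}\frac{\partial}{\partial a_i},\qquad
\delta_{a^\dagger}=-(-1)^{|a|}\sum_{i\in I}d\bar z_i\,\frac{\partial}{\partial a_i}.
\]
\item \emph{Moving a field.} Put
\[
K\,m=dz_0\,p_0\,\sigma(m),\qquad
\sigma=\sum_{a}\sum_{i\in I}\sum_{k\ge0}
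\big(\partial_{z_i}^kE(z_0-z_i)\big)\,a_0\,\frac{\partial}{\partial a_i^{(k)}} .
\]
\end{itemize}

The operators $\delta_a$, $\delta_{a^\dagger}$ and $\sigma$ are $F_I$-linear
derivations on $F_I\otimes B^{\otimes I}$ and leave the factors $P$ alone. They
commute with $\nabla_i$ and $\varepsilon_{ij}$ for $i,j\in I$, as one sees on
generators. For instance, both $\varepsilon_{ij}\sigma$ and
$\sigma\varepsilon_{ij}$ send $a_i^{(k)}$ to
\[
\sum_{r\ge 0}\frac{t^r}{r!}\,\partial_{z_j}^{k+r}E(z_0-z_j)\,a_0 .
\]
So all our operators are well defined on $\Cb(R)$. Moreover $\delta_a$ and
$\delta_{a^\dagger}$ commute with $\dbar$, and hence with $d$.

\begin{lem}[Euler homotopy]\label{lem:euler}
On $\Cb(R)$ we have
\[
\boxed{\,dK+Kd=\NN-\sum_a\big(x_a\delta_a+x_{a^\dagger}\delta_{a^\dagger}\big).}
\]
\end{lem}

\begin{proof}
By the above, $K$ anticommutes with $d_R$ and with $\Res_{ij}$ for $i,j\in I$.
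Two contributions remain.

The first is $\sum_j\Res_{0j}K$. Only the terms $i=j$ of $\sigma$ have a pole at
$t=z_0-z_j=0$, and the polar part of $\partial_{z_j}^kE(z_0-z_j)$ is
$k!\,t^{-k-1}$. Since
\[
\res\big(k!\,t^{-k-1}e^{tT}(pa)\big)=T^k(pa),
\]
this contribution is $\NN$.

The second is $\dbar K+K\dbar=-dz_0\,p_0\,[\dbar,\sigma]$. Since $\dbar E$ is
constant, only the terms $k=0$ survive. They give
\[
\kappa\sum_{a}\sum_{i\in I}dz_0\,(d\bar z_0-d\bar z_i)\,(pa)_0\,
\frac{\partial}{\partial a_i}
=-\sum_a\big(x_a\delta_a+x_{a^\dagger}\delta_{a^\dagger}\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:classical}
The map $\Tr_0:\Ct(B)\to(O,0)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By \eqref{eq:zigzag} we may replace $\Tr_0$ by the composite
$\Cb(R)\to\Cb(B)\to O$. Let $H=\bigoplus_{n\ge0}H_{(n)}$ be the homology of
$\Cb(R)$, graded by polynomial degree. The operators $x_a,x_{a^\dagger}$ make $H$
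an $O$-module. The part $H_{(0)}$ is the homology of $\Ct(\C)$, so it is spanned
by the class $u$ of $p\,\one$. For $h\in H_{(n)}$, Lemma \ref{lem:euler} gives
\[
n\,h=\sum_a\big(x_a\,\delta_ah+x_{a^\dagger}\,\delta_{a^\dagger}h\big),
\qquad \delta_ah,\ \delta_{a^\dagger}h\in H_{(n-1)} .
\]
By induction on $n$, the map $O\to H$, $f\mapsto f\cdot u$, is surjective.

After setting $p=1$, the map $\phi$ sends the factors inserted by $x_a$ and
$x_{a^\dagger}$ to $\one_0\,a$ and $\one_0\,a^\dagger-\kappa\,dz_0\,a$. The last
term lacks $d\bar z_0$ and does not contribute to $\tr$. Hence
$\Tr_0(f\cdot u)=\langle1\rangle f=f$ by Lemma \ref{lem:stokes}. A left inverse
of a surjection is bijective.
\end{proof}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item The map $\W$ in \eqref{eq:maps} is a chain map.
\item The map $\Tr$ satisfies the quantum master equation
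$\Tr\circ d+\hbar\Delta\circ\Tr=0$.
\item Both maps are quasi-isomorphisms.
\end{enumerate}
These statements hold over $\C[\hbar]$ and over $\kk$.
\end{thm}

\begin{proof}
Parts (1) and (2) were deduced from Lemma \ref{lem:W}. For (3), filter
$\Ct(V)$ and $O[\hbar]$ by polynomial degree in the generators. The filtrations
are increasing, exhaustive and bounded below. Every contraction, including
$\Delta$, lowers the degree by two. So the associated graded of $\Tr$ is
\[
\Tr_0:\Ct(B)[\hbar]\longrightarrow(O[\hbar],0).
\]
By Proposition \ref{prop:classical}, $\Tr$ is a quasi-isomorphism. Since
$\tr\otimes\mathrm{id}$ is one, so is $\W$. Finally, $\kk$ is flat over
$\C[\hbar]$.
\end{proof}

Power series are used in \cite{GL} in place of polynomials. To cover this, give
the generators of $B$ and $O$ weight $1$ and give $\hbar$ weight $2$. By the
\emph{completed version} of a space we mean the product of its weight components,
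with $\hbar$ then inverted. Thus $V$ becomes $\C[[a^{(k)}]]((\hbar))$ and
$O[\hbar]$ becomes $\C[[a,a^\dagger]]((\hbar))$.

\begin{cor}
Theorem \ref{thm:main} holds for the completed versions. It also holds over $\kk$
if only $O$ is replaced by $\C[[a,a^\dagger]]$. Over $\kk$, in every version, the
chiral homology is one-dimensional and lies in degree $-\dim\LL_{\bar0}$. It is
detected by the coefficient in $\Tr$ of the product of the odd generators of $O$.
\end{cor}

\begin{proof}
All maps and differentials preserve weight, and products and localization are
exact. This gives the first claim. Since $(-,-)$ is nondegenerate, $O$ has even
generators $q_\nu$ and odd generators $\eta_\nu$ with
$\Delta=\sum_\nu\partial_{q_\nu}\partial_{\eta_\nu}$. So $(O,\Delta)$ is a tensor
product of the complexes $\C[q_\nu]\eta_\nu\to\C[q_\nu]$. Its homology is spanned
by $\prod_\nu\eta_\nu$, which has degree $-\dim\LL_{\bar0}$. Since $\Delta$ is
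homogeneous, the same holds for power series. The other claims follow.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $V$ and $O_\kk$ are taken over $\kk$. Section \ref{sec:witten}
uses the completed versions.

\subsection{The trace in Lie algebra cohomology}
The space $\mathfrak v=V/TV$ is a graded Lie algebra with bracket $u_{(0)}v$. It
acts on $V$ by the inner derivations $v_{(0)}$. Let $L_v$ be the induced action
on chains.

\begin{lem}\label{lem:inner}
The Lie algebra of inner derivations of $V$ is $\mathfrak v/\kk\cdot1$.
\end{lem}

\begin{proof}
Clearly $1_{(0)}=0$. Put $v_a=\sum_k(-T)^k\,\partial v/\partial a^{(k)}$. For
$b\in\LL$, formula \eqref{eq:wick} gives $v_{(0)}b=\pm\hbar\sum_a(a,b)\,v_a$. So
$v_{(0)}=0$ forces all $v_a$ to vanish, and the same then holds for each
homogeneous component of $v$. For a component of polynomial degree $n$,
\[
n\,v=\sum_{a,k}a^{(k)}\frac{\partial v}{\partial a^{(k)}}
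\equiv\sum_aa\,v_a=0\pmod{TV}.
\]
Hence $v\in\kk\cdot 1+TV$.
\end{proof}

Define $\iota_v\,m=dz_0\,v_0\,m$ on $\Cb(V)$. This depends only on the class of
$v$ in $\mathfrak v$. Also $\Tr\circ\iota_1=0$, because $d\bar z_0$ cannot appear.
Since the $\iota_v$ commute, Lemma \ref{lem:inner} shows that
\[
\boxed{\Tr_{\mathfrak g}(m)\{v^1,\dots,v^n\}
=\Tr(\iota_{v^1}\cdots\iota_{v^n}\,m)}
\]
is well defined on any Lie algebra $\mathfrak g$ of inner derivations. Its
component $n=0$ is $\Tr$.

\begin{thm}\label{thm:lie}
The cochain $\Tr_{\mathfrak g}$ is a cocycle in
$C_\Lie(\mathfrak g,\mathrm{Hom}_\kk(\Ct(V),O_\kk))$, where $O_\kk$ carries the
differential $-\hbar\Delta$.
\end{thm}

\begin{proof}
The operator $\Res_{0j}\iota_v$ applies $v_{(0)}$ at the point $j$. This gives
Cartan's relations
\[
[d,\iota_v]=L_v,\qquad [L_u,\iota_v]=(-1)^{|u|}\iota_{[u,v]} .
\]
The same relations define the Chevalley--Eilenberg differential on
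$\Sym(\mathfrak v[1])\otimes\Ct(V)$. So the insertions $\iota$ give a chain map
from this complex to $\Cb(V)$. Its composite with $\Tr$ is a chain map which
descends to $\mathfrak v/\kk\cdot1$. Restricting to $\mathfrak g$ gives the
cocycle condition.
\end{proof}

\subsection{The formal Witten genus}\label{sec:witten}
Let $\LL$ have a basis $\beta_i,\gamma^i$ of degree $0$, where $1\le i\le N$, with
$(\beta_i,\gamma^j)=\delta_i^j$ and $(\beta_i,\beta_j)=(\gamma^i,\gamma^j)=0$. Let
$\Omega$ and $W_N$ be the formal differential forms and vector fields in
$y^1,\dots,y^N$. Repeated indices are summed.

The Lie algebra $\widetilde W_N$ is the extension of $W_N$ by
$\Omega^1/d\Omega^0$ with cocycle
$c(\xi,\eta)=[\partial_i\eta^j\,d\partial_j\xi^i]$. Following \cite{MSV}, map it
to $\mathfrak v$ by
\[
\rho(\xi,[\alpha])=\hbar^{-1}\xi^i(\gamma)\beta_i-\alpha_i(\gamma)\,T\gamma^i .
\]
This is a Lie algebra map by \eqref{eq:wick}: single contractions give the Lie
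derivatives, and the double contraction gives $\rho(c)$. Pulling back the cocycle
of Theorem \ref{thm:lie} defines $\Tr_{\widetilde W_N}$.

The Atiyah cocycle $\At(\xi)=(d\partial_j\xi^i)_{i,j}$ is the Lie derivative of
the standard flat connection. It is $\mathrm{GL}_N$-equivariant and vanishes on
$\mathfrak{gl}_N$. So
$\mathrm{ch}_n=\mtr(\At^n)/((-2\pi\ii)^nn!)$ is a cocycle in
$C^n_\Lie(W_N,\mathrm{GL}_N;\Omega^n)$. Define numbers $G_n$ by
\begin{equation}\label{eq:G}
\frac{\vartheta'(x)}{\vartheta(x)}+\kappa x=\frac1x-\sum_{n\ge2}G_nx^{n-1}.
\end{equation}
The expansion of the Weierstrass zeta function shows that $G_n=0$ for odd $n$,
that $G_2=\frac{\pi^2}{3}\widehat E_2$, and that
$G_n=\sum_{0\ne\lambda\in\Z+\tau\Z}\lambda^{-n}$ for $n\ge4$. The formal Witten
genus is
\[
\Wit_N(\tau)=\exp\sum_{k\ge2}\frac{(2k-1)!}{(2\pi\ii)^{2k}}\,G_{2k}\,\mathrm{ch}_{2k}.
\]

\begin{lem}\label{lem:wheel}
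Let $f$ be a function.
\begin{enumerate}
\item If $f$ is independent of $z_0$, then $\langle E^{(k)}(z_0-z_j)f\rangle=0$
for all $k\ge0$.
\item If $n\ge2$ and $f$ is independent of $z_1,\dots,z_n$, then
\[
\big\langle E(z_1-z_2)E(z_2-z_3)\cdots E(z_n-z_1)f\big\rangle=G_n\langle f\rangle .
\]
\end{enumerate}
\end{lem}

This follows from Lemma \ref{lem:stokes}; the proof is in
Section \ref{app:wheel}.

Let $\mathsf d$ be the odd derivation of $O$ with
$\mathsf da=-\kappa^{-1}a^\dagger$ and $\mathsf da^\dagger=0$. Identify
$\C[[\gamma,\gamma^\dagger]]$ with $\Omega$ by $\gamma^i=y^i$ and
$\mathsf d\gamma^i=(2\pi\ii)^{-2}dy^i$. Regard $(\xi,[\alpha])$ as the
tautological odd $1$-cochain of $\widetilde W_N$, and put
$\theta=\mathsf d(\xi^i(\gamma)\beta_i)$.

\begin{thm}\label{thm:witten}
We have
\[
\Tr_{\widetilde W_N}(\one)=e^{\theta/\hbar}\cdot
\exp\Big(\frac{G_2}{32\pi^4}\mtr(\At^2)\Big)\cdot\Wit_N(\tau).
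\]
The product of the last two factors is cohomologous to $\Wit_N(\tau)$ in
$C_\Lie(\widetilde W_N,\mathrm{GL}_N;\Omega)$.
\end{thm}

\begin{proof}
The left side is $\sum_n\Tr(\iota_\rho^n\one)/n!$ with $\rho=\rho(\xi,[\alpha])$.
Expand $\W$ as a sum over contractions, drawing an arrow from each contracted
$\beta$ to its partner. At most one arrow leaves each vertex. If some vertex has
an outgoing arrow and no incoming one, the term vanishes by
Lemma \ref{lem:wheel}(1). In the other terms the arrows permute the vertices that
they leave. So only disjoint unions of cycles and isolated vertices remain.

A vertex carrying $\alpha$ has no outgoing arrow, so it is isolated. It
contributes zero because $\phi(T\gamma)=0$. For $v$ a series in $\beta,\gamma$,
the part of $dz\,\phi(v)$ containing $d\bar z$ is $\one\,\mathsf dv$. Hence an
isolated vertex contributes $\theta/\hbar$. A vertex on a cycle contributes the
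matrix $\mathsf d\,\partial_j\xi^i=\pm(2\pi\ii)^{-2}\At$, and its factor
$\hbar^{-1}$ cancels the $\hbar$ of its arrow. Cycles of length one vanish since
$E_\reg(0)=0$. There are $(n-1)!$ cycles on $n$ labelled vertices, so
Lemma \ref{lem:wheel}(2) and the exponential formula give
\[
\Tr_{\widetilde W_N}(\one)=\exp\Big(\frac\theta\hbar
+\sum_{n\ge2}\frac{G_n}{n}\,\frac{\mtr(\At^n)}{(2\pi\ii)^{2n}}\Big).
\]
This is the stated formula.

Finally, the relative cochain $(\xi,[\alpha])\mapsto d\alpha$ has coboundary
$-dc(\xi,\eta)=d\partial_j\xi^i\wedge d\partial_i\eta^j$. This is a nonzero
multiple of $\mtr(\At^2)$, which is therefore exact on $\widetilde W_N$.
\end{proof}

\begin{rem}\label{rem:corrections}
Apart from the scaling of $\theta$ and $\gamma^\dagger$, our statement differs
from the printed one in two respects.

First, \cite{GL} writes the formula with Eisenstein series of constant term $1$.
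The computation gives the lattice sums $G_{2k}=2\zeta(2k)E_{2k}$. These are also
the coefficients of the Witten series
$x/\sigma_\tau(x)=\exp\sum_{n\ge4}G_nx^n/n$, where $\sigma_\tau$ is the
Weierstrass sigma function.

Second, the last assertion holds over $\widetilde W_N$, as stated in
\cite[\S4.2]{GL}. Theorem 1.1 of \cite{GL} writes $W_N$, but there
$\mtr(\At^2)$ is not exact if $N\ge2$. To see this, take the commuting fields
$\xi=y^1y^i\partial_i$ and $\eta=y^2y^i\partial_i$. They vanish to second order,
so every coboundary evaluated on them vanishes at $y=0$. However,
$d\partial_j\xi^i\wedge d\partial_i\eta^j=(N+1)\,dy^1\wedge dy^2$.
\end{rem}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:compare}}\label{app:compare}
Filter $\Ct(A)$ and $\Cb(A)$ by the number $n=|J|$ of points. The filtrations are
increasing, exhaustive and bounded below, and $d_{\mathrm{ch}}$ vanishes on the
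associated graded. Write $[n]=\{1,\dots,n\}$. We claim that the inclusion
\[
\DR_{[n]}(M_n(A))_{S_n}\longrightarrow\mathrm{gr}_n\Ct(A)
\]
of the summand with $k=0$ and $I_0=J=[n]$ is a quasi-isomorphism.

Since $\DD_I$ is a polynomial ring over $\DD_J$, each map
$\DR_J(M_J)\to\DR_I(M_J\otimes_{\DD_J}\DD_I)$ is a quasi-isomorphism. Filtering
by $k$, we may therefore replace $\mathrm{gr}_n\Ct(A)$ by its subcomplex
\[
\big(\mathsf S\otimes\DR_{[n]}(M_n(A))\big)_{S_n}.
\]
Here $\mathsf S$ has as basis the isomorphism classes of strings
$[n]\twoheadleftarrow I_0\twoheadleftarrow\cdots\twoheadleftarrow I_k$ in which
only the first arrow may be bijective. Send a string to zero if that arrow is
bijective, and otherwise insert a copy of $[n]$ before $I_0$. This is the usual
cone homotopy, and it contracts $\mathsf S$ onto the string $[n]=I_0$. Taking
$S_n$-coinvariants is exact, so the claim follows.

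Part (1) now follows from the K\"unneth formula for $F_{[n]}\otimes A^{\otimes n}$.

For (2), note that $A$ is a filtered union of free $\C[T]$-modules $A'$. Each
$F_{[n]}\otimes A'^{\otimes n}$ is free over $\DD_{[n]}$, because $\nabla_i$ has
leading term $T_i$ for the filtration by degree in $T_1,\dots,T_n$. Hence
$M_n(A)$ is flat, and its Koszul complex resolves
$M_n(A)/\sum_i\nabla_iM_n(A)$. So $\Ct(A)\to\Cb(A)$ is a quasi-isomorphism on each
graded piece. \qed

\subsection{Proof of Lemma \ref{lem:wheel}}\label{app:wheel}
Define doubly periodic functions $e_k$ by the Kronecker series
\[
\sum_{k\ge0}e_k(z)\,x^{k-1}
=e^{\kappa x(z-\bar z)}\,\frac{\vartheta'(0)\,\vartheta(z+x)}{\vartheta(z)\,\vartheta(x)} .
\]
Then $e_0=1$, $e_1=E$, and $-\kappa^{-1}\partial_{\bar z}e_{k+1}=e_k$. Each $e_k$
is a smooth function divided by $\vartheta(z)$. The expansion of the series at
$z=t$, $\bar z=0$ is $t^{-1}+\vartheta'(x)/\vartheta(x)+\kappa x+O(t)$. So for
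$k\ge2$ the expansion of $e_k$ has no polar part. By \eqref{eq:G} its constant
term is $-G_k$, which we denote by $e_k(0)$.

For (1) with $k=0$, apply Lemma \ref{lem:stokes} to $g=e_2(z_0-z_j)f$, which has
no residues. For $k>0$ the function is a total derivative in $z_0$, so the chain
vanishes in $\Cb(\C)$.

For (2), let $k\ge1$, let $h$ be independent of $z_0$, and apply
Lemma \ref{lem:stokes} to
\[
g=h\sum_{r=0}^ke_{k-r}(z_i-z_0)\,e_{r+2}(z_0-z_j).
\]
The sum $-\kappa^{-1}\partial_{\bar z_0}g$ telescopes to
$e_k(z_i-z_0)E(z_0-z_j)h$. The only residue comes from $e_1(z_i-z_0)$, in the
term $r=k-1$. Thus, whether or not $i=j$,
\[
\big\langle e_k(z_i-z_0)\,E(z_0-z_j)\,h\big\rangle
=-\big\langle e_{k+1}(z_i-z_j)\,h\big\rangle .
\]
Eliminating $z_2,\dots,z_n$ in turn gives
$(-1)^{n-1}e_n(0)\langle f\rangle=(-1)^nG_n\langle f\rangle=G_n\langle f\rangle$.
\qed

\begin{thebibliography}{99}

\bibitem{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, Amer. Math.
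Soc. Colloq. Publ. 51, 2004.

\bibitem{BL} F.~Brown and A.~Levin, \emph{Multiple elliptic polylogarithms},
arXiv:1110.6917.

\bibitem{Co} K.~Costello, \emph{A geometric construction of the Witten genus, II},
arXiv:1112.0816.

\bibitem{EH} J.~van Ekeren and R.~Heluani, \emph{A Hodge filtration on chiral
homology and Poisson homology of associated schemes}, arXiv:2311.16327.

\bibitem{Fe} B.~Fedosov, \emph{Deformation quantization and index theory},
Akademie Verlag, 1996.

\bibitem{GGW} V.~Gorbounov, O.~Gwilliam and B.~Williams, \emph{Chiral differential
operators via quantization of the holomorphic $\sigma$-model}, arXiv:1610.09657.

\bibitem{Gui} Z.~Gui, \emph{Trace map on chiral Weyl algebras}, arXiv:2310.15086.

\bibitem{GL} Z.~Gui and S.~Li, \emph{Elliptic trace map on chiral algebras},
arXiv:2112.14572.

\bibitem{Kac} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Univ. Lecture
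Ser. 10, Amer. Math. Soc., 1998.

\bibitem{LZ1} S.~Li and J.~Zhou, \emph{Regularized integrals on Riemann surfaces
and modular forms}, arXiv:2008.07503.

\bibitem{LZ2} S.~Li and J.~Zhou, \emph{Regularized integrals on elliptic curves
and holomorphic anomaly equations}, arXiv:2205.14562.

\bibitem{MSV} F.~Malikov, V.~Schechtman and A.~Vaintrob, \emph{Chiral de Rham
complex}, Comm. Math. Phys. 204 (1999), 439--473.

\bibitem{NT} R.~Nest and B.~Tsygan, \emph{Algebraic index theorem}, Comm. Math.
Phys. 172 (1995), 223--262.

\bibitem{Zhou} J.~Zhou, \emph{Gromov--Witten generating series of elliptic curves
and iterated integrals of Eisenstein--Kronecker forms}, arXiv:2310.08018.

\bibitem{Zhu} Y.~Zhu, \emph{Modular invariance of characters of vertex operator
algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\bibitem{Zu} A.~Zuevsky, \emph{Trace maps on chiral Clifford algebras for the rank
two fermionic vertex operator superalgebra}, arXiv:2608.02065.

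\end{thebibliography}

\end{document}
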